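\documentclass[reprint,amsmath,amssymb,amsfonts,pra,aps]{revtex4-1}
\usepackage{braket}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hc}{\text{h.c.}}

\begin{document}
\title{Robust and fragile parts of the mean displacement in quantum walks with disordered couplings and losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a uniform dimer lattice with one absorbing sublattice, the mean displacement of a quantum walker is the sum of a winding-number term and a quasiclassical drift. We extend this decomposition, over the whole Bloch sphere of initial states, to lattices in which both the couplings and the loss rates are disordered, including gapless ones. A third term appears. It destroys the quantization for a walker launched on a lossless site, and we evaluate it for a period-two lattice. However, the difference between launches on the two sites of a dimer remains exactly quantized for every loss profile. The drift is fixed by the absorption pattern of walkers launched on lossy sites. For a finite chain we obtain the displacement difference in closed form, sample by sample, and show that it obeys the arcsine law at the disordered transition. All results are analytical.
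\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Engineered loss has become a standard resource in photonic lattices~\cite{ElGanainy}, and one of its uses is to measure topological invariants. Rudner and Levitov (RL)~\cite{RL} considered a Su-Schrieffer-Heeger (SSH) chain~\cite{SSH} with intra-dimer coupling $v$, inter-dimer coupling $w$, and absorption on one site of each dimer. They found that a walker launched on a lossless site travels, on average, exactly $W$ cells before it is absorbed. Here $W$ is the winding number, equal to one for $w>v$ and zero for $w<v$. The step was subsequently seen in a waveguide array~\cite{Zeuner}.

Harter, Saxena, and Joglekar (HSJ)~\cite{HSJ} allowed the walker to start anywhere on the Bloch sphere $(\theta,\phi)$ of one dimer. For an infinite uniform lattice with loss potential $-2i\gamma$, or its parity-time ($\mathcal{PT}$) symmetric counterpart, they obtained
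\begin{equation}
\label{eq:hsj}
\braket{\Delta m}=W\cos^2\frac{\theta}{2}+\frac{\min(v,w^2/v)}{4\gamma}\sin\theta\sin\phi .
\end{equation}
Two other extensions are close to our subject. Rakovszky, Asb\'oth, and Alberti (RAA)~\cite{RAA} treated multiband and disordered chiral lattices with a \emph{uniform} loss rate and no dark states. They showed that the displacement, averaged over launches on the lossless sublattice, measures the real-space winding number. Rudner, Levin, and Levitov (RLL)~\cite{RLL} showed that bipartite lattices retain an integer classification when several sites per cell decay at different rates. Their formula for the displacement, however, concerns one lossy site per cell. Nonuniform loss has more recently been studied in connection with edge bursts~\cite{Yuce,Yang}. To our knowledge, no exactly quantized displacement is known for general nonuniform loss, and no analog of Eq.~(\ref{eq:hsj}) is known for a disordered lattice.

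Here we supply both. Our main result, Eq.~(\ref{eq:main}), holds for random, quasiperiodic, or periodic couplings and losses, and it does not require a spectral gap. It shows that the protected quantity is the difference between the displacements for the two poles of the Bloch sphere. This is reminiscent of the mean chiral displacement of lossless walks~\cite{Cardano,Meier}, where the sublattice sign is attached to the detection site. Here it is attached to the launch site.

Section~\ref{sec:model} defines the model and derives a sum rule for its absorption probabilities. The main result is stated and proved in Sec.~\ref{sec:state}. In Sec.~\ref{sec:loss} we show that nonuniform loss does destroy the RL quantization, and we extend the protected quantity to multiband lattices. Section~\ref{sec:size} gives the shape of the transition in finite chains.

\section{Disordered lossy SSH model}
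\label{sec:model}

We take $H=H_0-2i\Gamma$, where
\begin{align}
H_0&=\sum_m\big(v_m\ket{m,A}\bra{m,B}\nonumber\\
&\qquad\quad+w_m\ket{m,A}\bra{m+1,B}+\hc\big),\\
\Gamma&=\sum_m\gamma_m\ket{m,B}\bra{m,B}.
\end{align}
The sites are thus ordered as $\ldots B_0,A_0,B_1,A_1\ldots$ along the chain. Throughout, $0<u_-\le v_m,w_m\le u_+$ and $0<\gamma_-\le\gamma_m\le\gamma_+$, with arbitrary finite bounds. With $G(t)=e^{-iHt}$, a walker prepared in $\ket{\psi_0}$ is absorbed in cell $n$ with probability
\begin{equation}
P_n=4\gamma_n\int_0^\infty dt\,|\braket{n,B|G(t)|\psi_0}|^2 .
\end{equation}
We write $P_n=p_{mn}$ for the launch $\ket{m,A}$, $P_n=q_{mn}$ for the launch $\ket{m,B}$, and $d_{mn}=p_{mn}-q_{mn}$. For
\begin{equation}
\ket{\psi_0}=\cos(\theta/2)\ket{0,A}+e^{i\phi}\sin(\theta/2)\ket{0,B},
\end{equation}
the mean displacement is $\braket{\Delta m}=\sum_n nP_n$. Adding a uniform gain $ig$ to $H$ and weighting intensities by $e^{-2gt}$ leaves $P_n$ unchanged. The choice $\gamma_m=g$ therefore covers the balanced gain-loss lattice of HSJ.

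In sublattice blocks,
\begin{equation}
\label{eq:block}
H=\begin{pmatrix}0&T^\dagger\\ T&-2i\Gamma\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
In the rest of this section, $T$ can be any bounded operator from the $A$ sites to the $B$ sites of a finite or infinite network. Let $\Pi_A$ be the orthogonal projector onto the dark states, $\ker T$, and let $\Pi_B$ be the orthogonal projector onto $\Gamma^{1/2}\ker T^\dagger$. The absorption probabilities obey
\begin{gather}
\gamma_mq_{mn}=\gamma_nq_{nm},\label{eq:balance}\\
\sum_np_{mn}=1-(\Pi_A)_{mm},\qquad\sum_nq_{mn}=1,\label{eq:rows}\\
\sum_mq_{mn}-\sum_mp_{mn}=(\Pi_B)_{nn}.\label{eq:columns}
\end{gather}
The sum rule (\ref{eq:columns}) is our central tool. When $\Pi_B=0$, each absorber collects as much from uniform incoherent illumination of sublattice $A$ as it does from that of sublattice $B$, whatever the loss profile.

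To derive these identities we use the symmetry $\sigma H\sigma=-H^\dagger$~\cite{Esaki}, which gives
\begin{equation}
\label{eq:sym}
G^\dagger(t)=\sigma G(t)\sigma,\qquad G(t)\sigma G^\dagger(t)=G(2t)\sigma .
\end{equation}
The first relation makes $|G_{xy}|$ symmetric in the sites $x,y$, which proves Eq.~(\ref{eq:balance}).

Next, write $G(t)\psi_0=(a,b)$. The squared norm decreases at the rate $4\braket{b|\Gamma|b}$, so $\|b\|^2$ is integrable. All time derivatives of $b$ are bounded, and hence $b\to0$ and $\dot b\to0$. It follows that $G(t)H\psi_0=(T^\dagger b,i\dot b)\to0$. Since $\|G\|\le1$, $G(t)$ tends to zero on the closure of the range of $H$. The orthogonal complement is $\ker H^\dagger$. A vector in it has $\braket{b|\Gamma|b}=0$, so $b=0$ and $Ta=0$, and it is stationary. Thus $G(t)\to\Pi_A$ strongly, and Eq.~(\ref{eq:rows}) follows.

Finally, the second relation in Eq.~(\ref{eq:sym}) gives
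\begin{multline}
\sum_m|\braket{n,B|G(t)|m,B}|^2-\sum_m|\braket{n,B|G(t)|m,A}|^2\\
=\braket{n,B|G(2t)|n,B}.
\end{multline}
We multiply by $4\gamma_ne^{-2zt}$, with $z>0$, and integrate over time. The right side becomes $2\gamma_nR_{nn}(z)$, where
\begin{equation}
\label{eq:R}
R(z)=(z+2\Gamma+TT^\dagger/z)^{-1}
\end{equation}
is the $BB$ block of $(z+iH)^{-1}$. Up to $O(z)$ in norm, $2\Gamma^{1/2}R\,\Gamma^{1/2}$ equals $(1+\Gamma^{-1/2}TT^\dagger\Gamma^{-1/2}/2z)^{-1}$. By the spectral theorem, this tends strongly to $\Pi_B$ as $z\to0$. Both sums on the left converge monotonically, and $\sum_mq_{mn}\le\gamma_+/\gamma_-$ by Eqs.~(\ref{eq:balance}) and (\ref{eq:rows}). This proves Eq.~(\ref{eq:columns}).

\section{Dependence of the topological transition on the initial state}
\label{sec:state}

Let $(v_m,w_m,\gamma_m)$ be a stationary ergodic sequence, with disorder average $\Ex$. The losses may be correlated with the couplings. Define
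\begin{equation}
S_0=0,\quad S_{m+1}-S_m=\ln\frac{w_m}{v_m},\quad\delta=\Ex\ln\frac{w_0}{v_0}.
\end{equation}
The lossless chain has its transition at $\delta=0$~\cite{Mondragon,Graf}. We assume $\delta\ne0$, and set $W=1$ for $\delta>0$ and $W=0$ for $\delta<0$. Put $\varepsilon=|\delta|/10$, and let $\ell$ be the smallest positive integer such that
\begin{equation}
\label{eq:ell}
|S_j-j\delta|\le\varepsilon|j|\quad\text{for all }|j|\ge\ell .
\end{equation}
The ergodic theorem makes $\ell$ finite almost surely. Our only further assumption is $\Ex\,\ell<\infty$. For independent cells, $\ell$ has an exponential tail by Hoeffding's inequality. It is bounded for periodic lattices with a random origin, and for quasiperiodic lattices obtained by sampling a continuous function.

\emph{Under these assumptions, for every initial state on the Bloch sphere,}
\begin{equation}
\label{eq:main}
\Ex\braket{\Delta m}=W\cos^2\frac{\theta}{2}+C\sin\theta\sin\phi+D,
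\end{equation}
\emph{where the finite constants $C$ and $D$ are}
\begin{align}
C&=\Ex\Big[\frac{2}{v_0}\sum_{m\le0<n}(n-m)\gamma_mq_{mn}\Big]>0,\label{eq:C}\\
D&=\Ex\sum_nnq_{0n}=\sum_{n>0}n\,\Ex\Big[\Big(1-\frac{\gamma_0}{\gamma_n}\Big)q_{0n}\Big].\label{eq:D}
\end{align}
\emph{Moreover, in almost every individual sample and for every $j$,}
\begin{equation}
\label{eq:flow}
F_j\equiv\sum_{m\le j<n}(d_{mn}-d_{nm})=W .
\end{equation}

By ergodicity, the disorder average in Eq.~(\ref{eq:main}) can be replaced with an average over the launch dimer in one sample. The offset $D$ vanishes for uniform loss, and the case $\theta=0$ then agrees with RAA. In general the north pole gives $W+D$ and the south pole gives $D$, so their difference is exactly $W$. Equation~(\ref{eq:flow}) needs no average. It says that if one walker is launched from each site, the expected net numbers of $A$ and $B$ walkers crossing a given cut differ by $W$. The form of $F_j$ is borrowed from Kitaev's flow of a unitary matrix~\cite{Kitaev}.

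The result includes gapless lattices. If independent cells can have both $w_m>v_m$ and $w_m<v_m$, rare regions support states with arbitrarily long lifetimes. Even the existence of $\braket{\Delta m}$ then requires proof. We first find the angular dependence, then solve a finite chain, and finally pass to the infinite lattice by means of a localization bound.

\subsection{The quasiclassical term}

For real couplings $G^*=\sigma G\sigma$, so the $BB$ elements of $G$ are real and its $BA$ elements are imaginary. The term proportional to $\cos\phi$ therefore drops out of $P_n$, leaving
\begin{equation}
\label{eq:Pn}
P_n=p_{0n}\cos^2\frac\theta2+q_{0n}\sin^2\frac\theta2+r_n\sin\theta\sin\phi .
\end{equation}
Here $r_n=2\gamma_n\int_0^\infty dt\braket{\chi|\sigma_y|\chi}$, where $\ket{\chi}=G^\dagger(t)\ket{n,B}$ and $\sigma_y=i\ket{0,B}\bra{0,A}+\hc$ Let $L$ project onto $B_0$ and all sites to its left. Since $i[L,H_0]=v_0\sigma_y$,
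\begin{equation}
\partial_t\braket{\chi|L|\chi}=v_0\braket{\chi|\sigma_y|\chi}-4\braket{\chi|\Gamma L|\chi}.
\end{equation}
We integrate over time and use $\chi\to0$ together with Eq.~(\ref{eq:rows}). The result is
\begin{equation}
\label{eq:rn}
r_n=\frac{2\gamma_n}{v_0}\times
\begin{cases}
\sum_{m\le0}q_{nm},&n>0,\\[2pt]
-\sum_{m>0}q_{nm},&n\le0.
\end{cases}
\end{equation}
Every term of $\sum_nnr_n$ is nonnegative, and Eq.~(\ref{eq:balance}) turns this sum into the bracket in Eq.~(\ref{eq:C}). It is strictly positive because $\braket{1,B|G|0,B}=-v_0w_0t^2/2+O(t^3)$. Positivity of $P_n$ also gives $|r_n|\le(p_{0n}+q_{0n})/2$. To prove Eq.~(\ref{eq:main}), it remains to show that
\begin{equation}
\label{eq:todo}
\Ex\sum_n|n|(p_{0n}+q_{0n})<\infty,\qquad\Ex\sum_nnd_{0n}=W.
\end{equation}

\subsection{An exact result for finite chains}

Let $[l,r]$ denote the segment $A_l,B_{l+1},\ldots,B_r,A_r$, which has a lossless site at each end. On $[0,N]$ we define the displacement difference per dimer,
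\begin{equation}
\label{eq:WNdef}
W_N=\frac1N\Big[\sum_{m,n}(n-m)p_{mn}-\sum_{m,n}(n-m)q_{mn}\Big],
\end{equation}
where the sums cover all launches in the segment. Walkers that are never absorbed contribute zero.

This segment has $\Pi_B=0$ and one dark state, with $|a_m|\propto e^{S_m}/v_m$. The terms proportional to $n$ in Eq.~(\ref{eq:WNdef}) cancel by Eq.~(\ref{eq:columns}). By Eq.~(\ref{eq:rows}), the terms proportional to $m$ add up to $\sum_mm(\Pi_A)_{mm}$. Hence
\begin{equation}
\label{eq:WN}
W_N=\frac1N\,\frac{\sum_{m=0}^Nm\,v_m^{-2}e^{2S_m}}{\sum_{m=0}^Nv_m^{-2}e^{2S_m}} .
\end{equation}
This identity holds for each sample, with no statistical assumption, and \emph{the loss rates have dropped out of it}. When $S_m/m\to\delta\ne0$, the weights concentrate at one end of the segment, so $W_N\to W$.

\subsection{Localization of the absorption}

We now show that, on any segment with $l\le0\le r$ and for any launch in cell $0$,
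\begin{equation}
\label{eq:loc}
P_n\lesssim e^{-c|n|}\quad\text{for }|n|\ge\ell .
\end{equation}
The constant $c>0$ and those implied by $\lesssim$ depend only on $u_\pm$, $\gamma_\pm$, and $\delta$. It suffices to take $n>0$. The reflection $B_m\to B_{-m}$, $A_m\to A_{-m-1}$ replaces $S_n$ by $S_{-n}$ and $\delta$ by $-\delta$. It leaves the cells $n\ge1$ initially empty, which is the only property of the launch we use.

The only real eigenvalue on a segment is zero, because an eigenvector with a real eigenvalue must vanish on $B$. For real $\omega\ne0$, let $(a,b)=i(\omega-H)^{-1}\psi_0$, extended by zero beyond the segment. For $1\le n\le r$,
\begin{align}
\omega a_n&=v_nb_n+w_nb_{n+1},\label{eq:A}\\
(\omega+2i\gamma_n)b_n&=v_na_n+w_{n-1}a_{n-1}.\label{eq:B}
\end{align}
Define $J_n=\sum_{j\ge n}4\gamma_j|b_j|^2$. Parseval's identity gives $P_n=4\gamma_n\int|b_n|^2d\omega/2\pi$ and $\int J_1d\omega/2\pi\le1$. It is therefore enough to prove $|b_n|^2\lesssim e^{-cn}J_1$ uniformly in $\omega$.

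Put $Z_n=w_{n-1}a_{n-1}b_n^*$ and $Y_n=-v_na_nb_n^*$. Equations~(\ref{eq:A}) and (\ref{eq:B}) imply
\begin{equation}
\label{eq:YZ}
\begin{split}
Y_n&=Z_{n+1}-\omega|a_n|^2,\\
Z_n&=Y_n+(\omega+2i\gamma_n)|b_n|^2,
\end{split}
\end{equation}
with $Z_{r+1}=0$. In particular, $J_n=2\,\mathrm{Im}\,Z_n$. We split the frequencies at $\omega_0=2\gamma_-(e^{2\varepsilon}-1)^{1/2}$.

For $|\omega|\ge\omega_0$, Eq.~(\ref{eq:A}) gives
\begin{equation}
J_{n+1}=\frac{2v_nw_n}{\omega}\,\mathrm{Im}(b_nb_{n+1}^*)
\le\frac{u_+^2(J_n-J_{n+2})}{4\gamma_-\omega_0}.
\end{equation}
Since $J_{n+2}\le J_{n+1}$, we find $J_{n+2}\le J_n/(1+4\gamma_-\omega_0/u_+^2)$. This is the required decay.

For $|\omega|<\omega_0$, let $\alpha=\arctan(|\omega|/2\gamma_-)$. The numbers $-\omega$ and $\omega+2i\gamma_n$ all lie in one convex sector of opening angle $\pi/2+\alpha$. By Eq.~(\ref{eq:YZ}), so do all $Y_n$ and $Z_n$. Any two numbers $\zeta,\zeta'$ in this sector satisfy
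\begin{equation}
|\zeta+\zeta'|^2\ge|\zeta|^2+|\zeta'|^2-2|\zeta\zeta'|\sin\alpha\ge|\zeta|^2\cos^2\alpha,
\end{equation}
and $\cos\alpha\ge e^{-\varepsilon}$. Thus $|Z_{n+1}|\le e^\varepsilon|Y_n|$ and $|Y_n|\le e^\varepsilon|Z_n|$. Canceling the common factors $|a_n|$ and $|b_n|$, respectively, we obtain
\begin{equation}
\label{eq:mono}
w_n|b_{n+1}|\le e^\varepsilon v_n|b_n|,\quad
v_n|a_n|\le e^\varepsilon w_{n-1}|a_{n-1}| .
\end{equation}
If a common factor vanishes, the corresponding inequality follows directly from Eq.~(\ref{eq:A}) or (\ref{eq:B}).

Now let $n\ge\ell$. When $\delta>0$, the first inequality and Eq.~(\ref{eq:ell}) give $|b_n|\lesssim e^{\varepsilon n-S_n}|b_1|\lesssim e^{-8\varepsilon n}\sqrt{J_1}$. When $\delta<0$, the second gives $|a_j|\lesssim e^{\varepsilon j+S_j}|a_1|$, while $|\omega a_1|\lesssim\sqrt{J_1}$ by Eq.~(\ref{eq:A}). Solving Eq.~(\ref{eq:A}) backward from $b_{r+1}=0$ then yields
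\begin{align}
|b_n|&\le\sum_{j=n}^re^{S_j-S_n}\frac{|\omega a_j|}{v_j}\nonumber\\
&\lesssim\sqrt{J_1}\sum_{j\ge n}e^{-17\varepsilon j+11\varepsilon n}
\lesssim e^{-6\varepsilon n}\sqrt{J_1},
\end{align}
where we used $-11\varepsilon j\le S_j\le-9\varepsilon j$. This completes the proof of Eq.~(\ref{eq:loc}).

\subsection{The infinite lattice}

On the infinite lattice, nonzero solutions of $Ta=0$ and $T^\dagger b=0$ have $|a_n|\propto e^{S_n}/v_n$ and $|b_n|\propto e^{-S_n}$. Each grows in one direction, so $\Pi_A=\Pi_B=0$.

As $l\to-\infty$ and $r\to\infty$, the segment Hamiltonians stay bounded and converge strongly to $H$. Their propagators therefore converge strongly at each time, and Fatou's lemma gives $\liminf P_n^{[l,r]}\ge P_n$. Because $\sum_nP_n^{[l,r]}\le1=\sum_nP_n$, this forces $P_n^{[l,r]}\to P_n$ for every $n$.

By Eq.~(\ref{eq:loc}), the first moments converge as well, and $\sum_n|n|P_n^{[l,r]}\lesssim\ell$. This proves the first part of Eq.~(\ref{eq:todo}). Since $\Ex\,\ell<\infty$, the disorder averages also converge. Stationarity allows us to write
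\begin{equation}
\Ex W_N=\frac1N\sum_{m=1}^N\Ex\sum_nn\,d_{0n}^{[-m,N-m]}+O(1/N),
\end{equation}
where the last term comes from the launch at $A_0$. As $N\to\infty$, the right side tends to $\Ex\sum_nnd_{0n}$, and the left side tends to $W$ by Eq.~(\ref{eq:WN}). This establishes Eq.~(\ref{eq:main}). The second form of $D$ in Eq.~(\ref{eq:D}) follows from $\Ex q_{0,-n}=\Ex q_{n0}$ and Eq.~(\ref{eq:balance}).

Exactly $k$ pairs of cells at distance $k$ straddle a given cut. Equation~(\ref{eq:todo}) thus shows that $F_j$ converges absolutely almost surely, and that $\Ex F_j=W$. The sum rules (\ref{eq:rows}) and (\ref{eq:columns}) give
\begin{equation}
F_j-F_{j-1}=\sum_nd_{jn}-\sum_md_{mj}=0 .
\end{equation}
Hence $F_j$ is unchanged by translations of the sample. By ergodicity it equals its mean, which proves Eq.~(\ref{eq:flow}).

When the intra-dimer coupling is uniform, $v_m=v$, the same counting of pairs simplifies Eq.~(\ref{eq:C}). Since $\Ex(\gamma_0q_{0n})$ is even in $n$,
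\begin{equation}
\label{eq:einstein}
C=\frac1v\,\Ex\Big[\gamma_0\sum_nn^2q_{0n}\Big].
\end{equation}
This has the form of an Einstein relation. The drift caused by an initial phase difference is fixed by the mean-square displacement of a walker launched at the south pole.

\section{Dependence of the topological transition on the loss profile}
\label{sec:loss}

The offset $D$ is already present when the parameters alternate between odd and even cells. Let $\kappa_j=v_jw_j$, $h_1=v_1^2+w_2^2$, and $h_2=v_2^2+w_1^2$. For $v_1v_2\ne w_1w_2$ we find
\begin{equation}
\label{eq:D2}
D=\frac{\gamma_2-\gamma_1}{2(\gamma_1+\gamma_2)}\,
\frac{\kappa_1^2-\kappa_2^2}{\sqrt{(\kappa_1^2+\kappa_2^2+\Lambda)^2-4\kappa_1^2\kappa_2^2}},
\end{equation}
where
\begin{equation}
\Lambda=\gamma_1\gamma_2\left[\frac{(h_1-h_2)^2}{(\gamma_1+\gamma_2)^2}
+\frac{4(\gamma_1h_2+\gamma_2h_1)}{\gamma_1+\gamma_2}\right].
\end{equation}
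As an example, $(v_1,w_1,v_2,w_2)=(5,7,1,5)$ has $W=1$ and $h_1=h_2$. For weak loss, $D\to(\gamma_2-\gamma_1)/[2(\gamma_1+\gamma_2)]$. The RL displacement, even after averaging over launch sites, can then take any value between $1/2$ and $3/2$. The uniform loss assumed by RAA is therefore essential to their result.

To derive Eq.~(\ref{eq:D2}), note that $TT^\dagger$ has diagonal elements $h_j$ and nearest-neighbor elements $\kappa_j$. Launch the walker on an odd $B$ site, and Fourier transform Eq.~(\ref{eq:R}) in the displacement, separately on odd and even cells. The odd-cell amplitude is real, so it carries no mean displacement. The even-cell amplitude is $-\kappa(k)\dot y(k,t)$. Here $\kappa(k)=\kappa_1e^{-ik}+\kappa_2e^{ik}$, and the real function $y$ has Laplace transform $1/Q$, with
\begin{align}
Q(z)&=(z^2+2\gamma_1z+h_1)(z^2+2\gamma_2z+h_2)-|\kappa|^2\nonumber\\
&\equiv z^4+c_3z^3+c_2z^2+c_1z+c_0 .
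\end{align}
Since $c_0\ge(v_1v_2-w_1w_2)^2>0$, there is no dark state and $y$ decays.

Let $M_j=\int_0^\infty(\partial_t^jy)^2dt$. We multiply $Q(\partial_t)y=0$ by each of the first three derivatives of $y$ and integrate. This gives $c_3M_2=c_1M_1$, $M_3=c_2M_2-c_0M_1$, and $c_3M_3-c_1M_2=1/2$. Therefore
\begin{equation}
\label{eq:M1}
M_1=\frac{c_3}{2(c_1c_2c_3-c_0c_3^2-c_1^2)},
\end{equation}
which equals $1/[4(\gamma_1+\gamma_2)(|\kappa|^2+\Lambda)]$. Using $\mathrm{Re}(i\kappa^*\partial_k\kappa)=\kappa_1^2-\kappa_2^2$, we obtain the displacement
\begin{equation}
\frac{\gamma_2}{\gamma_1+\gamma_2}\oint\frac{dk}{2\pi}\,
\frac{\kappa_1^2-\kappa_2^2}{\kappa_1^2+\kappa_2^2+2\kappa_1\kappa_2\cos2k+\Lambda}.
\end{equation}
A launch on an even $B$ site exchanges the labels $1$ and $2$. The average of the two displacements is Eq.~(\ref{eq:D2}).

The same integral recovers the HSJ formula. In a uniform lattice, put $K=|v+we^{ik}|^2$, so that $\partial_kR=-zK'/(z^2+2\gamma z+K)^2$. For this denominator, Eq.~(\ref{eq:M1}) gives $M_1=1/(32\gamma^3K)$. Hence
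\begin{equation}
\sum_nn^2q_{0n}=\oint\frac{dk}{2\pi}\frac{K'^2}{8\gamma^2K}=\frac{\min(v,w)^2}{4\gamma^2}.
\end{equation}
Equation~(\ref{eq:einstein}) gives $C=\min(v,w^2/v)/4\gamma$, and Eq.~(\ref{eq:main}) reduces to Eq.~(\ref{eq:hsj}).

The quantized flow also exists beyond the SSH chain. Suppose that each cell has the same finite number of $A$ and $B$ sites, and that $T$ is a bounded, finite-range, possibly complex matrix with a bounded inverse. Let $d_{mn}$ include sums over the sites in cells $m$ and $n$, and let $\Theta$ project onto the cells $m>j$. Then, \emph{for every loss profile and with no statistical assumption,}
\begin{equation}
\label{eq:index}
F_j=-\operatorname{ind}(\Theta T\Theta),
\end{equation}
where $\operatorname{ind}$ is the Fredholm index on the half line. For periodic couplings, the right side is the winding number of $\det T(k)$, with $T(k)=\sum_nT_{n0}e^{ikn}$~\cite{Bottcher}. The integer by which RLL classify bipartite lattices with unequal decay rates is thus an exactly quantized transport observable.

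To prove Eq.~(\ref{eq:index}), observe that an approximate eigenvector of $H$ or $H^\dagger$ at real energy must have $b\to0$ and then $Ta\to0$. This is impossible for invertible $T$. The spectrum of $H$ therefore lies strictly below the real axis, and $\|G(t)\|$ decays exponentially. Integrating $\partial_t(G^\dagger\Theta G)$ gives
\begin{equation}
\int_0^\infty\!dt\,G^\dagger4\Gamma\Theta G-\Theta=\int_0^\infty\!dt\,G^\dagger i[H_0,\Theta]G .
\end{equation}
The diagonal elements on the left are the signed probabilities of absorption on the far side of the cut. The right side is trace class, because the commutator has finite rank. Taking the trace with $\sigma$ and using Eq.~(\ref{eq:sym}), we get
\begin{equation}
F_j=\tfrac12\Tr\big([H_0,\Theta]H^{-1}\sigma\big)=\mathrm{Re}\Tr\big(T^{-1}[\Theta,T]\big).
\end{equation}
In the last step only the off-diagonal blocks of $H^{-1}$ contribute. These are $T^{-1}$ and $(T^\dagger)^{-1}$, regardless of $\Gamma$. We now apply the formula $\operatorname{ind}U=\Tr(1-VU)-\Tr(1-UV)$, valid when both operators under the traces are trace class~\cite{Hormander}. With $U=\Theta T\Theta$ and $V=\Theta T^{-1}\Theta$ on the half line, it gives $\operatorname{ind}U=-\Tr(T^{-1}[\Theta,T])$, as required.

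\section{Dependence of the topological transition on the lattice size}
\label{sec:size}

Equation~(\ref{eq:WN}) remains valid at and near $\delta=0$, so it determines how the step is rounded in a finite chain. For uniform couplings and arbitrary losses, the sums are geometric, and
\begin{equation}
\label{eq:clean}
W_N=\frac12+\frac{(N+1)\coth[(N+1)\delta]-\coth\delta}{2N},
\end{equation}
with $\delta=\ln(w/v)$. At fixed $x=N\delta$, this tends to $(1+\coth x-1/x)/2$. The transition has a width of order $1/N$.

Random couplings broaden it to $1/\sqrt N$. Let $\ln(w_m/v_m)=s(\xi_m+x/\sqrt N)$, where $s>0$ and the $\xi_m$ are independent, identically distributed, and bounded, with zero mean and unit variance. Then $W_N$ converges in distribution to the point $\tau_x$ at which $\mathcal B(\tau)+x\tau$ attains its maximum on $[0,1]$. Here $\mathcal B$ is standard Brownian motion. The average step is
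\begin{equation}
\label{eq:scaling}
\lim_{N\to\infty}\Ex W_N=\int_0^1d\tau\,\Phi(x\sqrt\tau),
\end{equation}
where $\Phi$ is the standard normal distribution function. At the transition, $x=0$,
\begin{equation}
\label{eq:arcsine}
\lim_{N\to\infty}\mathrm{Prob}(W_N\le\tau)=\frac2\pi\arcsin\sqrt\tau .
\end{equation}
The critical displacement difference is therefore not self-averaging. Its mean tends to $1/2$ and its variance to $1/8$, and its limiting density is smallest at the mean.

To prove these statements we use Donsker's theorem~\cite{Morters}. With the Skorokhod representation, it lets us assume that $S_{\lfloor N\tau\rfloor}/(s\sqrt N)$ converges uniformly to $\mathcal B(\tau)+x\tau$, almost surely. The maximum of $\mathcal B$ is almost surely unique~\cite{Morters}. This remains true with a drift, since the two path measures are equivalent. Outside any neighborhood of $\tau_x$, $S_m$ then lies below its maximum by at least $c'\sqrt N$ for large $N$, with a sample-dependent $c'>0$. Those sites have total relative weight $O(Ne^{-2c'\sqrt N})$ in Eq.~(\ref{eq:WN}), so $W_N\to\tau_x$.

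Equation~(\ref{eq:arcsine}) is now L\'evy's law for $\tau_0$~\cite{Morters}. For the mean, we use Sparre Andersen's theorem that the index of the first maximum of a random walk is distributed as its number of positive partial sums~\cite{Feller}. Sample $\mathcal B(\tau)+x\tau$ at the points $m/N$. The location of the largest sampled value then has mean $N^{-1}\sum_{m=1}^N\Phi(x\sqrt{m/N})$, and $N\to\infty$ gives Eq.~(\ref{eq:scaling}).

The connection between zero modes of random chains and extrema of random walks is well established~\cite{Balents,Markovic}, and arcsine laws are known for other quantities controlled by such landscapes~\cite{Giusfredi}. The new ingredient here is Eq.~(\ref{eq:WN}), which ties a dissipative transport observable exactly to the zero mode.

\section{Conclusion}

We have extended the HSJ decomposition of the mean displacement to dimer lattices with disordered couplings and losses. The coefficient of $\cos^2(\theta/2)$ remains the integer $W$, with or without a spectral gap. The drift and a new offset are both determined by launches on lossy sites. The offset can shift the usual RL signal by nearly half a cell in a period-two lattice, but it cancels when the two sites of each dimer are excited in turn and the results are subtracted. This difference also gives the exact finite-size form of the transition.

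Our results concern linear dynamics, with loss on one sublattice and absorption integrated over all times. They do not cover real on-site disorder or the Kerr nonlinearity that HSJ studied numerically. Near the transition, nearly dark states make the absorption slow, and the corrections due to a finite observation time remain to be determined.

\end{document}
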